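\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ua}{Ultrapower Axiom}

\newcommand{\RF}{\leq_{\mathrm{RF}}}
\newcommand{\ket}{<_{\Bbbk}}
\newcommand{\gket}{>_{\Bbbk}}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof that the Rudin-Frol\'ik order is locally finite under the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg showed that the Ultrapower Axiom leaves each countably complete ultrafilter with only finitely many Rudin-Frol\'ik predecessors up to isomorphism. We give a short, self-contained proof. It takes a counterexample that is minimal in the Ketonen order and shows that dividing it by a suitable predecessor leaves a smaller counterexample. The argument needs no pushouts, no chain condition, no infinite iterated ultrapowers and no Dodd-Jensen lemma.
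\end{abstract}

\section{Introduction}
The Rudin-Frol\'ik order records the ways in which an ultrapower can be taken in two steps, the second internal to the result of the first. The question of whether a countably complete ultrafilter can lie above infinitely many others in this order goes back to Kanamori \cite{Kanamori}. Consistently it can, by a construction of Gitik \cite{Gitik}. Goldberg \cite{RF} proved that it cannot if the Ultrapower Axiom (UA) holds; see also \cite[Chapter 5]{UA}. The purpose of this paper is to simplify the proof of that theorem.

The proof in \cite{RF} has three stages. The first develops canonical comparisons and shows that they are pushouts. The second establishes a local ascending chain condition, using the seed order, a Dodd-Jensen theorem for definable embeddings, the rigidity of ultrapowers, and the wellfoundedness of infinite iterations. The third is an induction along the Rudin-Frol\'ik order, in which the Dodd parameter splits the predecessors into finitely many classes and the first two stages supply a maximum for each class.

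We replace these stages with one minimal counterexample. A test in terms of the Ketonen order decides whether a point of \(M_W\) generates a predecessor of \(W\), and a point that passes the test over \(V\) still passes it over any intermediate ultrapower. If \(W\) has infinitely many predecessors, the binary expansion of ordinals picks out a nonprincipal one, \(U\), over which infinitely many of the others remain distinct. The quotient of \(W\) by \(U\) is then a counterexample in \(M_U\) that precedes \(j_U(W)\), so \(W\) was not minimal.

The ingredients owe a great deal to Goldberg's work. Section \ref{KetonenSection} reproduces his proofs of two basic facts about the Ketonen order. The test is a form of one of his theorems, for which we give a direct proof, and two steps in Section \ref{FiniteSection} adapt ideas from \cite{RF}. We identify these debts where they occur. Our contribution is the shorter route from these ideas to the theorem. Beyond textbook facts about ultrapowers and ordinals, everything we use is proved below.

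\section{Notation}
All ultrafilters are countably complete, and all ultrapowers are transitive. Principal ultrafilters are allowed. The set of ultrafilters on an ordinal \(\delta\) is \(\B(\delta)\), and \(j_U:V\to M_U\) is the ultrapower by \(U\). Recall that \(M_U\) is closed under \(\omega\)-sequences, and that \(U\) and \(W\) are isomorphic exactly when \(j_U=j_W\).

An {\it ultrapower embedding} \(k:M\to N\) is the ultrapower map of an \(M\)-ultrafilter, formed with functions in \(M\). It is {\it internal} if the \(M\)-ultrafilter can be taken in \(M\). A composition of ultrapower embeddings is an ultrapower embedding.

\begin{defn}
Let \(k:M\to N\) be elementary, let \(X\in M\), and let \(x\in k(X)\). The {\it derived ultrafilter} and the {\it hull} of \(x\) are
\begin{align*}
D(k,x)&=\{A\in P(X)\cap M: x\in k(A)\},\\
H_k(x)&=\{k(f)(x): f\in M\text{ is a function on }X\}.
\end{align*}
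\end{defn}

The set \(X\) will be clear from context. The hull does not depend on it, being the smallest elementary substructure of \(N\) that includes \(k[M]\cup\{x\}\). It is the range of the {\it canonical embedding} \([f]\mapsto k(f)(x)\) from the ultrapower of \(M\) by \(D(k,x)\) into \(N\). In particular, if \(H_k(x)=N\), then \(k\) is the ultrapower by \(D(k,x)\) and \(x=[\id]\). We write \(H_k(x,y)\) for the hull of the pair \((x,y)\).

If \(Z\) is an ultrafilter of \(N\) on \(k(X)\), its {\it pullback} is \(k^{-1}[Z]=\{A\in M:k(A)\in Z\}\). When \(k\) is internal, \(N\) and \(k\) are definable over \(M\), so \(k^{-1}[Z]\) and \(D(k,x)\) belong to \(M\) and are countably complete ultrafilters there.

\section{The Rudin-Frol\'ik order}
\begin{defn}
We write \(U\RF W\) if \(j_W=k\circ j_U\) for some internal ultrapower embedding \(k:M_U\to M_W\). This is the {\it Rudin-Frol\'ik order}.
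\end{defn}

The Ultrapower Axiom says that this order is directed. In terms of embeddings, it reads as follows.

\begin{ua}
Any two ultrapower embeddings \(j_0:V\to M_0\) and \(j_1:V\to M_1\) have a {\it comparison}: a pair of internal ultrapower embeddings \(i_0:M_0\to P\) and \(i_1:M_1\to P\) with \(i_0\circ j_0=i_1\circ j_1\).
\end{ua}

We will count predecessors by counting substructures of the ultrapower.

\begin{defn}
A {\it factor} of an ultrapower embedding \(\ell:V\to N\) is a class \(k[M]\), where \(j:V\to M\) is an ultrapower embedding, \(k:M\to N\) is an internal ultrapower embedding, and \(\ell=k\circ j\).
\end{defn}

The factor determines \(k\), which is the inverse of its transitive collapse, and hence it determines \(j=k^{-1}\circ\ell\). Every factor is a hull: if \(j=j_U\), then \(k[M]=H_\ell(k([\id]_U))\). Since embeddings are coded by ultrafilters and hulls by points, all our statements are first order. Thus UA and its consequences hold in every ultrapower of a universe satisfying UA.

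\section{The Ketonen order}\label{KetonenSection}
The order of this section originates with Ketonen \cite{Ketonen}. Its general form, its wellfoundedness, and its linearity under UA are due to Goldberg \cite{KO}. Fix an ordinal \(\delta\).

\begin{defn}
Suppose \(j:V\to M\) is an ultrapower embedding, \(b<j(\delta)\), and \(U\in\B(\delta)\). We write \(U\prec(j,b)\) if \(U=j^{-1}[Z]\) for some \(Z\in j(\B(\delta))\) with \(b\in Z\). The {\it Ketonen order} on \(\B(\delta)\) is given by
\[U\ket W\iff U\prec(j_W,[\id]_W).\]
\end{defn}

Here \(b\in Z\) says that \(Z\) concentrates on the ordinals below \(b\). By \L o\'s's theorem, \(U\ket W\) if and only if there are \(U_\alpha\in\B(\delta)\), for \(\alpha<\delta\), such that \(\alpha\in U_\alpha\) for \(W\)-almost all \(\alpha\) and \(U\) is the {\it \(W\)-limit} \(\{A:\{\alpha:A\in U_\alpha\}\in W\}\).

\begin{thm}\label{Wellfounded}
The Ketonen order is wellfounded. In particular, \(U\ket U\) never holds.
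\begin{proof}
Let \(j:V\to M\) be an ultrapower embedding. We first observe that if \(W^*\in j(\B(\delta))\) and \(U\ket j^{-1}[W^*]\), then \(U=j^{-1}[U^*]\) for some \(U^*\) with \(U^*\ket W^*\) in \(M\). Indeed, let \(\langle U_\alpha:\alpha<\delta\rangle\) witness \(U\ket j^{-1}[W^*]\), and let \(U^*\) be the \(W^*\)-limit of \(j(\langle U_\alpha:\alpha<\delta\rangle)\) in \(M\). Then \(U^*\ket W^*\) because \(j(\{\alpha:\alpha\in U_\alpha\})\in W^*\), and
\[j(A)\in U^*\iff j(\{\alpha:A\in U_\alpha\})\in W^*\iff A\in U.\]

Now suppose the theorem fails. Let \(\beta\leq\delta\) be least such that some infinite sequence \(U_0\gket U_1\gket\cdots\) has \(\beta\in U_0\). Fix such a sequence, and let \(j=j_{U_0}\). Choose \(Z_1\in j(\B(\delta))\) with \([\id]_{U_0}\in Z_1\) and \(j^{-1}[Z_1]=U_1\). Repeated use of the observation gives \(Z_1\gket Z_2\gket\cdots\) in the order of \(M_{U_0}\), with \(j^{-1}[Z_n]=U_n\). This sequence belongs to \(M_{U_0}\), and its first term contains \([\id]_{U_0}<j(\beta)\). That contradicts the minimality of \(j(\beta)\) in \(M_{U_0}\).
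\end{proof}
\end{thm}

\begin{lma}\label{Pullback}
Suppose \(j:V\to M\) is an ultrapower embedding, \(b<j(\delta)\), and \(i:M\to P\) is an internal ultrapower embedding. If \(U\prec(i\circ j,i(b))\), then \(U\prec(j,b)\).
\begin{proof}
If \(Z\) witnesses the first relation, then \(i^{-1}[Z]\in M\) witnesses the second.
\end{proof}
\end{lma}

\begin{lma}\label{Trichotomy}
Suppose \((i_0,i_1)\) is a comparison of \((j_0,j_1)\), \(b_0<j_0(\delta)\), and \(b_1<j_1(\delta)\). Then
\[D(j_0,b_0)\prec(j_1,b_1),\quad\text{or}\quad D(j_1,b_1)\prec(j_0,b_0),\quad\text{or}\quad i_0(b_0)=i_1(b_1).\]
\begin{proof}
Suppose \(i_0(b_0)<i_1(b_1)\). The principal ultrafilter at \(i_0(b_0)\) contains \(i_1(b_1)\), and its pullback under \(i_1\circ j_1=i_0\circ j_0\) is \(D(j_0,b_0)\). So \(D(j_0,b_0)\prec(j_1,b_1)\) by Lemma \ref{Pullback}. The case \(i_1(b_1)<i_0(b_0)\) is symmetric.
\end{proof}
\end{lma}

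\begin{cor}[UA]\label{Linear}
If \(U,W\in\B(\delta)\), then \(U\ket W\), \(W\ket U\), or \(U=W\).
\begin{proof}
Apply Lemma \ref{Trichotomy} to \((j_U,[\id]_U)\) and \((j_W,[\id]_W)\). In its third case, \(U\) and \(W\) are derived from the same embedding using the same point.
\end{proof}
\end{cor}

\section{A test for factors}
The next lemma is a form of Goldberg's theorem that \(U\RF W\) if and only if the translation \(t_W(U)\) is principal, and its corollary is a case of his theorem that translations preserve \(\RF\). In \cite[Section 3.2]{CC} these are obtained from the Reciprocity Theorem and the minimality of definable embeddings. A single comparison is enough for us.

\begin{lma}[UA]\label{Test}
Suppose \(\ell:V\to N\) is an ultrapower embedding and \(b<\ell(\delta)\). Then \(H_\ell(b)\) is a factor of \(\ell\) if and only if \(D(\ell,b)\not\prec(\ell,b)\).
\begin{proof}
Let \(U=D(\ell,b)\) and \(u=[\id]_U\), and let \(k:M_U\to N\) be the canonical embedding. Then \(\ell=k\circ j_U\), \(k(u)=b\), and \(k[M_U]=H_\ell(b)\). So \(H_\ell(b)\) is a factor exactly when \(k\) is an internal ultrapower embedding.

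If \(k\) is internal and \(U\prec(\ell,b)\), then Lemma \ref{Pullback} gives \(U\ket U\), which is impossible.

Conversely, suppose \(U\not\prec(\ell,b)\), and let \((i_0,i_1)\) be a comparison of \((j_U,\ell)\). Since also \(U\not\prec(j_U,u)\), Lemma \ref{Trichotomy} yields \(i_0(u)=i_1(b)\). Thus \(i_0\) and \(i_1\circ k\) agree on \(j_U[V]\cup\{u\}\), and so they are equal. Choose \(a\) with \(N=H_\ell(a)\). Then \(N=H_k(a)\), so \(k\) is the ultrapower by \(D(k,a)=D(i_0,i_1(a))\). This ultrafilter belongs to \(M_U\) because \(i_0\) is internal.
\end{proof}
\end{lma}

\begin{cor}[UA]\label{Persistence}
Suppose \(j:V\to M\) is an ultrapower embedding, \(k:M\to N\) is an internal ultrapower embedding, \(\ell=k\circ j\), and \(b<\ell(\delta)\). If \(H_\ell(b)\) is a factor of \(\ell\), then in \(M\), \(H_k(b)\) is a factor of \(k\).
\begin{proof}
Otherwise Lemma \ref{Test}, applied in \(M\), gives \(Y\in\ell(\B(\delta))\) with \(b\in Y\) and \(k^{-1}[Y]=D(k,b)\). Then \(\ell^{-1}[Y]=j^{-1}[D(k,b)]=D(\ell,b)\), contrary to Lemma \ref{Test} in \(V\).
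\end{proof}
\end{cor}

\section{Local finiteness}\label{FiniteSection}
We can now prove Goldberg's theorem.

\begin{thm}[UA]\label{Main}
Up to isomorphism, every countably complete ultrafilter \(W\) has only finitely many Rudin-Frol\'ik predecessors.
\end{thm}

Each \(U\RF W\) gives a factor of \(j_W\), and this factor determines \(j_U\), hence \(U\) up to isomorphism. It therefore suffices to prove the following.

\begin{thm}[UA]\label{FiniteFactors}
Every ultrapower embedding has only finitely many factors.
\end{thm}

\subsection{Least seeds}
In this subsection we work in ZFC with a fixed ultrapower embedding \(\ell:V\to N\).

\begin{defn}
An ordinal \(b\) is a {\it least seed} if no smaller ordinal has hull \(H_\ell(b)\).
\end{defn}

The first lemma is the familiar argument behind Solovay's proof that the Rudin-Keisler order is wellfounded; compare \cite[Section 8.1]{RF}.

\begin{lma}\label{Seeds}
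Suppose \(c\) is an ordinal and \(x\in H_\ell(c)\). Then \(H_\ell(x)=H_\ell(b)\) for a least seed \(b\leq c\). In particular, no least seed above \(c\) belongs to \(H_\ell(c)\).
\begin{proof}
Write \(x=\ell(f)(c)\), and let \(r\leq c\) be the least ordinal with \(\ell(f)(r)=x\). Each of \(x\) and \(r\) is definable from the other and \(\ell(f)\), so \(H_\ell(x)=H_\ell(r)\). Let \(b\leq r\) be the least ordinal with this hull. If \(x\) is itself a least seed, then \(x=b\).
\end{proof}
\end{lma}

In the second lemma, one interval of ordinals does the work of the classes \(S_m(\ell)\) that are defined from the Dodd parameter in \cite[Section 8.2]{RF}.

\begin{lma}\label{Spread}
If \(S\) is an infinite set of least seeds, there is some \(d\in S\) with \(d\notin\ell[V]\) such that infinitely many distinct hulls have the form \(H_\ell(d,b)\) with \(b\in S\).
\begin{proof}
Every ordinal \(\alpha\) has a unique binary expansion \(2^{\xi_1}+\dots+2^{\xi_n}\), with ordinal exponentiation and \(\xi_1>\dots>\xi_n\). Write \(s(\alpha)=\{\xi_1,\dots,\xi_n\}\).

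Take \(b_0<b_1<\cdots\) in \(S\), and let \(\lambda\) be their supremum. Write \(\lambda=\gamma+2^\xi\), where \(2^\xi\) is the last term in the expansion of \(\lambda\) and \(\gamma\) is the sum of the others. Then
\[\gamma\leq\alpha<\lambda\iff s(\alpha)=s(\gamma)\cup t\text{ for some finite }t\subseteq\xi.\]
Discarding finitely many terms, assume \(b_0>\gamma\), and let \(d=b_0\). Since \(d>0\), Lemma \ref{Seeds} shows that \(d\notin H_\ell(0)=\ell[V]\).

For each \(n\), let \(c_n\) be the ordinal with \(s(c_n)=s(d)\cup s(b_n)\). The equivalence above shows that \(c_n<\lambda\). The hull \(H_\ell(c_n)\) contains the finite set \(s(c_n)\), hence all its subsets, hence \(d\) and \(b_n\). Thus \(H_\ell(d,b_n)\subseteq H_\ell(c_n)\), and by Lemma \ref{Seeds} this class contains only finitely many of the \(b_m\). But every \(b_m\) lies in \(H_\ell(d,b_m)\). So infinitely many of the hulls \(H_\ell(d,b_n)\) are distinct.
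\end{proof}
\end{lma}

\subsection{The minimal counterexample}
\begin{proof}[Proof of Theorem \ref{FiniteFactors}]
Call an ultrafilter {\it bad} if its ultrapower embedding has infinitely many factors. Suppose some ordinal \(\delta\) carries a bad ultrafilter. By Theorem \ref{Wellfounded}, there is a \(\ket\)-minimal bad \(W\in\B(\delta)\). Let \(\ell=j_W\), \(N=M_W\), and \(a=[\id]_W\).

Since \(N=H_\ell(a)\), Lemma \ref{Seeds} shows that every factor of \(\ell\) is the hull of a least seed \(b\leq a\). Let \(S\) be the infinite set of these seeds, and take \(d\in S\) as in Lemma \ref{Spread}. As \(H_\ell(d)\) is a factor, we can write \(\ell=k\circ j\), where \(j:V\to M\) is an ultrapower embedding, \(k:M\to N\) is internal, and \(k[M]=H_\ell(d)\). Let \(Z=D(k,a)\in j(\B(\delta))\). Since \(N=H_k(a)\), in \(M\) we have \(k=j_Z\) and \(a=[\id]_Z\).

For every \(b\in S\), Corollary \ref{Persistence} says that \(H_k(b)=H_\ell(d,b)\) is a factor of \(k\) in \(M\). Infinitely many of these are distinct, so \(Z\) is bad in \(M\). By elementarity, \(j(W)\) is a \(\ket\)-minimal bad ultrafilter on \(j(\delta)\) in \(M\). Corollary \ref{Linear}, applied in \(M\), leaves two cases.

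{\it Case 1: \(j(W)\ket Z\) in \(M\).} Then there is \(Y\in\ell(\B(\delta))\) with \(a\in Y\) and \(k^{-1}[Y]=j(W)\). Hence \(\ell^{-1}[Y]=j^{-1}[j(W)]=W\). This means that \(W\ket W\), contradicting Theorem \ref{Wellfounded}.

{\it Case 2: \(j(W)=Z\).} Write \(d=\ell(f)(a)\) and \(d=k(\bar d)\). Then \(k(j(f))(a)=k(\bar d)\), so \(j(f)\) takes the constant value \(\bar d\) on a set in \(Z=j(W)\). By elementarity, \(f\) is constant on a set in \(W\). Therefore \(d\in\ell[V]\), contradicting the choice of \(d\).
\end{proof}

The two cases amount to the inequality \(Z\ket j(W)\), which corresponds to the key lemma of \cite[Section 6]{RF}. There it is deduced from the minimality of definable embeddings and the rigidity of ultrapowers.

\section{Counting ultrapowers}
The theorem is also stated in \cite{RF} in terms of models alone. That version follows once we know that an ultrapower determines its embedding. This fact is from \cite[Section 5.1]{RF}, where it is derived from the theory of pushouts. It too follows from a single comparison, together with the definability argument of \cite[Section 4]{RF}.

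\begin{prp}[UA]\label{Unique}
If \(\ell,\ell':V\to N\) are ultrapower embeddings, then \(\ell=\ell'\).
\begin{proof}
First, ZFC proves that two ultrapower embeddings of \(V\) with the same target agree on the ordinals. Otherwise let \(\alpha\) be the least ordinal at which some such pair disagrees. Since \(\alpha\) is definable without parameters, both embeddings send it to the ordinal with the same definition in their common target, a contradiction.

Now let \((i,i')\) be a comparison of \((\ell,\ell')\). By the previous paragraph applied in \(N\), \(i\) and \(i'\) agree on the ordinals. So \(i(\ell(f)(\alpha))=i'(\ell'(f)(\alpha))\) for all functions \(f\) and ordinals \(\alpha\) for which either side is defined. Every element of \(N\) has the form \(\ell(f)(\alpha)\), and likewise for \(\ell'\), so \(i[N]=i'[N]\). Both \(i\) and \(i'\) invert the transitive collapse of this class. Hence \(i=i'\), and \(i\circ\ell=i'\circ\ell'\) gives \(\ell=\ell'\).
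\end{proof}
\end{prp}

\begin{cor}[UA]
An ultrapower \(N\) of \(V\) is an internal ultrapower of only finitely many ultrapowers of \(V\).
\begin{proof}
Let \(\ell:V\to N\) be the ultrapower embedding. If \(j:V\to M\) is an ultrapower embedding and \(k:M\to N\) is an internal ultrapower embedding, then \(k\circ j=\ell\) by Proposition \ref{Unique}. So \(M\) is the transitive collapse of one of the finitely many factors of \(\ell\).
\end{proof}
\end{cor}

\end{document}
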